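\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathcal{N}}

\title[Sharp Lieb--Thirring constants for discrete operators]
{Sharp Lieb--Thirring constants for discrete operators and
crystallization of optimal potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
{\footnotesize{\bfseries Abstract.}
We find the sharp constant in the inequality
$\sum|\lambda_j|^\gamma\le L\sum V^p$, $1\le\gamma<p$, for the negative
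eigenvalues of $-\Delta-V$ on $\Z^d$, in every dimension, when $(p-\gamma)/d$
is small and $p<2\gamma/(\gamma-1)$. For $p\le2$ it coincides with the constant
for one eigenvalue. For $p>2$ it exceeds both this constant and the
semiclassical one and is given by an explicit formula; every maximizing sequence
of potentials then forms a chessboard crystal. Applications to orthonormal
families are given.}
\end{quote}

\section{Introduction}\label{S:Intro}

This paper is concerned with the negative eigenvalues $\lambda_j$ of the
operator $-\Delta-V$ in $l^2(\Z^d)$, where $V\ge0$ and
$$
-\Delta u(x)=\sum_{y\sim x}(u(x)-u(y)),\qquad (-\Delta u,u)=\|\nabla u\|^2.
$$
We look for the best constant in the Lieb--Thirring inequality
\begin{equation}\label{LT}
\sum_j|\lambda_j|^\gamma\le \LL_{\gamma,p,d}\sum_{x\in\Z^d}V_x^p,
\qquad \gamma\ge1.
\end{equation}
The admissible exponents are $0\le p-\gamma\le d/2$, and for $p=\gamma$ the
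constant is $1$; see \cite{HS}, \cite{BSL} for bounds of this type.
Ilyin, Laptev and Zelik \cite{ILZ} computed the best constants
$\mathrm{K}_d(\theta)$ in the inequalities
$\sup u^2\le\mathrm{K}_d(\theta)\|u\|^{2\theta}\|\nabla u\|^{2(1-\theta)}$
and, following \cite{EF}, \cite{Sa}, deduced that
\begin{equation}\label{ILZ}
\LL_{1,2-\theta,d}\le\mathrm{K}_d(\theta)
\frac{(1-\theta)^{1-\theta}}{(2-\theta)^{2-\theta}}.
\end{equation}
The last step loses sharpness, and it does not tell what the best potentials
look like.

The simplest test potential already shows the relevant scale. A well of depth
$s$ at one point has $|\lambda_1|\ge s-2d$. Hence
\begin{equation}\label{v}
\LL_{\gamma,p,d}\ge L_0:=\max_{s>0}\frac{(s-2d)_+^\gamma}{s^p},
\quad\text{attained at}\quad s=v:=\frac{2dp}{p-\gamma}.
\end{equation}
Such wells can be kept infinitely far apart, placed at all points, or placed
at every second point. Accordingly, there are three better lower bounds.
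The first is the best constant $\LL^{(1)}_{\gamma,p,d}$ in \eqref{LT} with only
$|\lambda_1|^\gamma$ on the left. The second is the semiclassical constant
$$
\LL^{\mathrm{cl}}_{\gamma,p,d}=\sup_{s>0}\frac1{s^p}\int_{\mathbb{T}^d}
\bigl(s-2d+\omega(k)\bigr)_+^\gamma\frac{dk}{(2\pi)^d},
\qquad \omega(k)=2\sum_{i=1}^d\cos k_i.
$$
The third comes from the upper band of the \emph{chessboard} potential, equal to
$v_1$ at the points of one parity and to $v_2$ at the others:
\begin{multline}\label{ch}
\LL^{\mathrm{ch}}_{\gamma,p,d}=\sup_{v_1>v_2\ge0}\frac1{v_1^p+v_2^p}\\
\times\int_{\mathbb{T}^d}\biggl(\frac{v_1+v_2}2-2d+
\sqrt{\frac{(v_1-v_2)^2}4+\omega(k)^2}\,\biggr)_+^\gamma\frac{dk}{(2\pi)^d}.
\end{multline}
To obtain the last two bounds one restricts the potential to a large cube and
passes to periodic boundary conditions, which is a bounded perturbation whose
rank is small compared with the volume.

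We solve the problem when the optimal depth $v$ is large, that is, for
\begin{equation}\label{range}
0<p-\gamma\le c\,d .
\end{equation}
The number $c>0$ does not depend on $d$. Thus \eqref{range} is a fixed portion
of the admissible range in every dimension, and it contains any given pair
$(\gamma,p)$ in high dimensions.

For $p\le2$ we prove in Theorem~\ref{T:one}, with an absolute constant $c$, that
\begin{equation}\label{res1}
\LL_{\gamma,p,d}=\LL^{(1)}_{\gamma,p,d}.
\end{equation}
In high dimensions this identifies the sharp constant in \eqref{ILZ} for all
$\theta$.

For $2<p<2\gamma/(\gamma-1)$, which means all $p>2$ when $\gamma=1$, we prove in
Theorem~\ref{T:cryst}, with $c$ locally uniform in $(\gamma,p)$, that
\begin{equation}\label{res2}
\LL_{\gamma,p,d}=\LL^{\mathrm{ch}}_{\gamma,p,d}>
\max\bigl(\LL^{(1)}_{\gamma,p,d},\,\LL^{\mathrm{cl}}_{\gamma,p,d}\bigr).
\end{equation}
Moreover, every maximizing sequence is close to the optimal chessboard outside
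a set carrying a vanishing part of $\sum V^p$. No periodicity is assumed in
advance.

Let us compare this with the continuous problem, where $p=\gamma+d/2$.
Lieb and Thirring \cite{LT} conjectured that the best constant is the greater of
$\LL^{(1)}$ and $\LL^{\mathrm{cl}}$. This is true for $\gamma\ge3/2$
\cite{AL}, \cite{LW}. On the line it is also true for $\gamma=1/2$ \cite{HLT}
and, by the recent works \cite{RS}, \cite{OA}, for $1/2<\gamma<3/2$.
On the other hand, Frank, Gontier and Lewin \cite{FGL1} showed that two distant
wells do better than one if $p>2$. This led to a revised picture \cite{F},
\cite{FGL2}: one eigenvalue should be optimal for $p\le2$, and between $p=2$ and
the semiclassical region the optimal potential should be a crystal. In
\cite{FGL2} the second statement is supported by computations for $d=2$ and by
the integrable case $d=1$, $\gamma=3/2$, in which periodic potentials tie with
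the other two candidates. Formulas \eqref{res1} and \eqref{res2} establish both
statements for the lattice in the range \eqref{range}, with the transition
exactly at $p=2$. We know of no other Lieb--Thirring inequality in which a
crystal has been proved to be optimal and strictly better than both classical
candidates.

The constant $c$ is not computed here. In particular, the cases $\gamma=1$,
$(d,p)=(1,3/2)$ and $(3,2)$ of \eqref{ILZ} remain open, as does crystallization
in $\mathbb{R}^d$.

In \S\ref{S:red} we show that it suffices to consider potentials consisting of
wells of depth about $v$ and a small background. A particle bound by a well
leaves a mass of order $\sigma=2d/v^2$ outside it. Orthogonality makes the wells
repel, with energy of order $\sigma^2$, while sharing the background makes them
attract, with energy of order $\sigma^q$, $q=p/(p-1)$. For two wells this is the
mechanism found in \cite{FGL1}. In \S\ref{S:one} we show that for $p\le2$ the
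repulsion wins at all distances and for any number of wells. In \S\ref{S:cryst}
we show that for $p>2$ every defect of the chessboard has a definite cost. The
latter strategy is familiar from the Falicov--Kimball model \cite{KL}, \cite{K},
in which the potential has two prescribed values. The consequences for
orthonormal families are collected in \S\ref{S:appl}.

\section{Reduced potentials}\label{S:red}

Let $\nu=2d$ and let $A$ be the adjacency operator, so that $-\Delta=\nu-A$.
We set $P=A/\nu$. Then $\|A\|=\nu$, $\|A\delta_x\|^2=\nu$ and
$\|A^2\delta_x\|^2\le3\nu^2$. Two distinct points have at most two common
neighbours, and adjacent points have none. We write $|x-y|$ for the graph
distance, $\|\cdot\|_r$ for Schatten norms and $\phi[\cdot,\cdot]$,
$\phi[\cdot,\cdot,\cdot]$ for divided differences. With
$$
M=A+V,\qquad F(\mu)=(\mu-\nu)_+^\gamma,\qquad
\J_L(V)=\Tr F(M)-L\sum V_x^p,
$$
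inequality \eqref{LT} with constant $L$ says that $\J_L\le0$. By monotone
convergence it is enough to consider finitely supported $V$.

We shall use the parameters
$$
\beta=\frac\nu v=1-\frac\gamma p,\qquad\sigma=\frac\nu{v^2}=\frac\beta v,\qquad
\kappa=\frac{p(\gamma-1)}\gamma,\qquad q=\frac p{p-1}.
$$
Throughout, $\gamma<p$ and $(\gamma,p)$ lies in a fixed compact subset
$\mathscr{P}$ of the set $\{1\le\gamma\le p,\ \kappa<2\}$. Positive constants
$c,C$ depend only on $\mathscr{P}$, and $o(1)$ tends to zero as $v\to\infty$
uniformly in $d,\gamma,p$ and in the potential. We always assume that $v$ is
large. Note that $\gamma\le1+\kappa\le3-c$. We fix $0<\eta\le1/100$ such that
$\beta\le1-5\eta$ on $\mathscr{P}$. A direct calculation gives
\begin{equation}\label{Fv}
\begin{gathered}
vF'(v)=pF(v)\asymp v^\gamma,\qquad vF''(v)=\kappa F'(v),\\
L_0=(1-\beta)^\gamma\beta^{p\beta}\nu^{\gamma-p}\asymp\nu^{\gamma-p}
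\asymp v^{\gamma-p}.
\end{gathered}
\end{equation}
For the function $\psi(s)=\log(L_0s^p/F(s))$, $s>\nu$, we have
\begin{equation}\label{psi}
\psi'(s)=\frac ps-\frac\gamma{s-\nu}=\frac{p\beta(s-v)}{s(s-\nu)},\qquad
\psi(yv)\ge p\beta\Bigl(\log y+\frac1y-1\Bigr).
\end{equation}

We also need a first improvement of \eqref{v}. Since $F$ is convex,
$$
F\bigl(v/2+\sqrt{v^2/4+t}\,\bigr)\ge F(v)+F'(v)(t/v-t^2/v^3).
$$
For $t=\nu$ the argument on the left is the top eigenvalue of $A+v\delta_0$
compressed to the span of $\delta_0,A\delta_0$. For $t=\omega(k)^2$ the left-hand
side is the integrand in \eqref{ch} at $(v_1,v_2)=(v,0)$. Hence each of these two
potentials gives a ratio of at least $L_0(1+p\sigma-3p\sigma^2)$, and we may
confine ourselves to
\begin{equation}\label{Llow}
L\ge L_0(1+p\sigma-4p\sigma^2).
\end{equation}

We say that $\phi$ has \emph{order} $\alpha$ if $v^{-\alpha}\phi(v\,\cdot)$ stays
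in a bounded subset of $C_0^\infty(\mathbb{R})$. In this case
\begin{equation}\label{Four}
\phi(\mu)=\int e^{it\mu}\widehat\phi(t)dt,\qquad
\int|t|^k|\widehat\phi(t)|dt\le C_kv^{\alpha-k}.
\end{equation}
Fix $\chi\in C_0^\infty(1-3\eta,4)$, $0\le\chi\le1$, equal to $1$ on
$[1-2\eta,3]$. Then $\Phi(\mu):=F(\mu)\chi(\mu/v)$ has order $\gamma$.

\begin{lemma}\label{L:loc}
Let $\phi$ have order $\alpha$, let $V$ be bounded, and let $J$ be a symmetric
matrix with $0\le J_{xy}\le A_{xy}$. Then
\begin{multline}\label{loc}
\phi(V+J)_{xy}=\phi(V_x)\delta_{xy}+J_{xy}\phi[V_x,V_y]\\
+\sum_zJ_{xz}J_{zy}\phi[V_x,V_z,V_y]+O(\nu^{3/2}v^{\alpha-3}).
\end{multline}
If $W$ is a real finitely supported potential and $n_x=\|J\delta_x\|^2$, then
\begin{equation}\label{hess}
\frac d{ds}\Big|_{s=0}\Tr W\phi(V+J+sW)=
\sum_xW_x^2\bigl(\phi'(V_x)+O(n_xv^{\alpha-3})\bigr).
\end{equation}
\end{lemma}
\begin{proof}
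Let $U(t)=e^{it(V+J)}$. We apply Duhamel's formula three times. The integrand of
the remainder in $U(t)_{xy}$ is bounded by
$\|J\delta_x\|\,\|Je^{isV}J\delta_y\|\le\sqrt3\nu^{3/2}$, and \eqref{loc}
follows from \eqref{Four}. The derivative in \eqref{hess} equals
$$
\int it\,\widehat\phi(t)\int_0^1\sum_{x,y}W_xW_y\,U(rt)_{xy}U(t-rt)_{xy}\,dr\,dt.
$$
The spectral measure of $\delta_x$ has mean $V_x$ and variance $n_x$, so that
$|U(t)_{xx}-e^{itV_x}|\le t^2n_x/2$ and $\sum_{y\ne x}|U(t)_{xy}|^2\le t^2n_x$.
It remains to use the Cauchy--Schwarz inequality and \eqref{Four}.
\end{proof}

\begin{lemma}\label{L:small}
If\/ $0\le U\le o(\nu)$, then
$\Tr(-\frac12\Delta-U)_-^\gamma\le o(1)L_0\sum U_x^p$.
\end{lemma}
\begin{proof}
Let $\ell=p-\gamma+1/4$; then $\ell\le d/2$. The diagonal of $e^{t\Delta/\nu}$ is
$$
\Bigl(\frac1{2\pi}\int_0^{2\pi}e^{-t(1-\cos k)/d}dk\Bigr)^d\le
(1+ct/d)^{-d/2}\le(1+ct/(2\ell))^{-\ell}.
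$$
Hence the integrated density of states of $-\Delta$ satisfies
$n(E)\le C(E/\nu)^\ell$. We now use Rumin's argument \cite{Ru}. If the $u_j$ are
orthonormal and $\rho=\sum u_j^2$, then splitting $u_j$ at the energy $E$ and
applying Bessel's inequality to the lower part gives
$$
\sum_j\|\nabla u_j\|^2\ge\sum_x\int_0^\infty
\bigl(\sqrt{\rho(x)}-\sqrt{n(E)}\bigr)_+^2dE\ge c\nu\sum_x\rho(x)^{1+1/\ell}.
$$
By Young's inequality,
$\Tr(-\frac12\Delta-U)_-\le C\nu^{-\ell}\sum U_x^{1+\ell}$. For $\gamma>1$ we
apply this to $(U-t)_+$ and integrate against $\gamma(\gamma-1)t^{\gamma-2}dt$,
as in \cite{AL}. In all cases the trace in question does not exceed
$C\nu^{\gamma-p}\sum U_x^p(U_x/\nu)^{1/4}$, and we use \eqref{Fv}.
\end{proof}

We call a finitely supported potential $V$ \emph{$L$-reduced} if
$\J_L(V1_X)\le\J_L(V)$ for all $X\subset\Z^d$. Among the restrictions $V1_X$ of
any finitely supported $V$, one with the largest $\J_L$ is reduced. Therefore it
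suffices to prove $\J_L\le0$ for reduced potentials. We set
\begin{gather*}
S=\{x:\ V_x>(1-\eta)v\},\qquad T=\Z^d\setminus S,\\
w=\max_TV,\qquad\tau_x=(P1_S)(x).
\end{gather*}
The points of $S$ are the \emph{wells}, and $\tau_x$ is the proportion of wells
among the neighbours of $x$.

\begin{proposition}\label{P:red}
Let $L$ satisfy \eqref{Llow} and let $V$ be $L$-reduced. Then
\begin{equation}\label{struct}
w=o(\nu),\qquad V_a=v(1+o(1))\ \text{ and }\ \tau_a=o(1)\ \text{ for }a\in S.
\end{equation}
\end{proposition}
\begin{proof}
Fix $x$, let $M_s$ be $M$ with $V_x$ replaced by $s$, and set
$\Gamma(s)=\Tr F(M_s)-\Tr F(M_0)$. Since $V$ is reduced,
\begin{equation}\label{rem}
\Gamma(V_x)\ge LV_x^p\ge L_0V_x^p.
\end{equation}
Let $\xi$ be the spectral shift function of the rank one perturbation
$M_0\to M_s$ \cite[Ch.~11]{Si}. Thus $0\le\xi\le1$, $\xi$ is supported in
$[-\nu,\|M_s\|]$, and $\Tr(\phi(M_s)-\phi(M_0))=\int\phi'\xi$ for smooth $\phi$
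and for $\phi=F$. Taking $\phi=\mu,\mu^2,\mu^3$, we find for
$\zeta=\xi-1_{[0,s]}$ that
\begin{equation}\label{mom}
\int\zeta=\int\mu\zeta=0,\qquad\int\mu(\mu-s)\zeta=\nu s,\qquad
\mu(\mu-s)\zeta\ge0.
\end{equation}
With $R(\mu)=F'(\mu)/\mu\ge0$ this gives
$$
\Gamma(s)-F(s)=\int F'\zeta=\int R[s,\mu]\,\mu(\mu-s)\zeta\,d\mu.
$$
Let $s\ge(1+\delta)\nu$. Then $R[s,\mu]\le C_\delta s^{\gamma-3}$. Indeed, for
$\mu\le(s+\nu)/2$ we have $R[s,\mu]\le R(s)/(s-\mu)$, while for larger $\mu$ we
have $R'(\mu)\le C_\delta\mu^{\gamma-3}$. Hence
\begin{equation}\label{Gam}
\Gamma(s)\le F(s)(1+C_\delta\nu/s^2),\qquad s\ge(1+\delta)\nu.
\end{equation}
If $V_x=yv\ge(1+\delta)\nu$, then \eqref{rem}, \eqref{Gam} and \eqref{psi} give
$y(y\log y+1-y)\le C_\delta/v$. So either $|y-1|\le C_\delta v^{-1/2}$ or
$V_x\le C_\delta$. This proves the claim about $V_a$ and shows that
$w\le\max((1+\delta)\nu,C_\delta)$ for each fixed $\delta$ and large $v$.

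Suppose that $w\ge\varepsilon\nu$ along a sequence with $v\to\infty$, and choose
$x\in T$ with $V_x=w$. We may assume that $\nu\to\infty$ or that $\nu$ is
constant. In the first case
$$
c\varepsilon^p\nu^\gamma\le L_0w^p\le\Gamma((1+\delta)\nu)\le
2\delta^\gamma\nu^\gamma,
$$
which is false for small $\delta$. In the second case $\beta\to0$, $w$ is
bounded, and $L_0w^p=w^\gamma+o(1)$. For $s=w$ the function $\xi$ vanishes on
$(\nu+w,v/2)$, because both $M_0$ and $M_s$ have $|S|$ eigenvalues above any point
of this interval. By \eqref{mom}, $\int_{v/2}^\infty F'\xi\le
Cv^{\gamma-3}\nu w\to0$. So \eqref{rem} forces
$\int_\nu^{\nu+w}F'(1-\xi)\to0$, and then
$\int(\mu+\nu)\xi\ge2\nu w+w^2/2-o(1)$. By \eqref{mom} this integral is
$\nu w+w^2/2$, a contradiction. Thus $w=o(\nu)$.

Finally, let $x=a\in S$, $s=V_a$ and $\phi=F'\chi(\cdot/v)$. On the support of
$\zeta$ the functions $\phi\le F'$ differ only where $\zeta\le0$. By \eqref{loc},
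\begin{align*}
\Gamma(s)-F(s)&\le\int\phi\zeta=\int_0^s\bigl(\phi(M_t)_{aa}-\phi(t)\bigr)dt\\
&=\sum_{y\sim a}\bigl(\phi[s,V_y]-\phi[0,V_y]\bigr)+o(\nu v^{\gamma-2})\\
&=\frac{\nu F'(v)}v\bigl(1-\tau_a+(\kappa-1)\tau_a+o(1)\bigr).
\end{align*}
By \eqref{rem} and \eqref{Llow} the left-hand side is at least
$(1-o(1))\nu F'(v)/v$. Therefore $(2-\kappa)\tau_a\le o(1)$.
\end{proof}

We denote by $A_S,M_S$ and $A_T,M_T$ the diagonal blocks of $A$ and $M$ with
respect to $S$ and $T$, and set $B=1_TA1_S$. By \eqref{struct},
$$
M_S\ge(1-\eta)v,\qquad\|M_T\|\le\nu+w\le(1-4\eta)v,\qquad M\le3v.
$$
By the min--max principle $M$ has exactly $|S|$ eigenvalues in
$[(1-\eta)v,3v]$, the rest of its spectrum lies below $\nu+w$, and
\begin{equation}\label{split}
\Tr F(M)\le\Tr\Phi(M)+\Tr F(M_T).
\end{equation}
Let $\Pi$ be the spectral projection of these $|S|$ eigenvalues. Iterating the
identity $1_TM\Pi=M_T1_T\Pi+B\Pi$, we obtain
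$1_T\Pi=\sum_{n\ge0}M_T^nBM^{-n-1}\Pi$. The entries of $M_T$ lie between $0$ and
those of $A_T+w$. Expanding $(A_T+w)^n$, we find for any matrix $Y$ with
non-negative entries that
\begin{equation}\label{series}
\|Y1_T\Pi\|_2\le\sum_{k\ge0}\Bigl(\frac{\beta_1}\nu\Bigr)^{k+1}\|YA_T^kB\|_2,
\qquad\beta_1:=\frac\beta{1-2\eta}\le1-3\eta.
\end{equation}
The description of the spectrum and \eqref{series} remain valid if the blocks
$A_S$, $A_T$ of $M$ are multiplied by numbers in $[0,1]$.

\section{The case $p\le2$}\label{S:one}

In this section $\mathscr{P}=\{1\le\gamma\le p\le2\}$, so that $\kappa\le1$,
$\beta\le1/2$ and $q\ge2$. We take $L=\LL^{(1)}_{\gamma,p,d}$ and an $L$-reduced
potential $V$. Since $(P^n)_{xy}\le1/\nu$ for $n\ge1$, the matrix
$g=\sum_{n\ge1}\beta_1^nP^n$ satisfies
\begin{equation}\label{g}
g_{xy}\le C/v,\qquad\sum_yg_{xy}^2\le C\sigma.
\end{equation}
We first show that the background has no bound states of its own.

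\begin{lemma}\label{L:shallow}
$\Tr F(M_T)=0$.
\end{lemma}
\begin{proof}
For $x\in T$, inequality \eqref{series} gives
$$
\Pi_{xx}\le\Bigl(\sum_{n\ge1}\beta_1^n\bigl(\nu^{-1}P^n1_S(x)\bigr)^{1/2}\Bigr)^2
\le\frac Cv\,(g1_S)(x).
$$
If $u$ vanishes on $S$, then, since $1-P^n\le n(1-P)$,
\begin{equation}\label{Hardy}
\sum_x\Pi_{xx}u(x)^2\le\frac Cv\sum_{x,y}g_{xy}(u(x)-u(y))^2
\le\frac C{v^2}\|\nabla u\|^2.
\end{equation}
Let $\rho_x=\Phi'(M)_{xx}\le Cv^{\gamma-1}\Pi_{xx}$, let
$X=\{x\in T:\ LV_x^{p-1}>2\rho_x\}$ and $U=V1_X$. On $T\setminus X$ we have
$V_x/v\le(V_x/v)^{p-1}\le C\Pi_{xx}$. Hence \eqref{Hardy} and
Lemma~\ref{L:small} give
\begin{equation}\label{sh}
\Tr F(M_T)\le\Tr(-\tfrac12\Delta-U)_-^\gamma\le o(1)L\sum U_x^p.
\end{equation}
Testing $M-U$ with the top $|S|$ eigenvectors of $M$ and using the convexity of
$F$, we get $\Tr F(M-U)\ge\Tr\Phi(M)-\sum\rho_xU_x$. As $V$ is reduced, this and
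\eqref{split} imply
$$
L\sum U_x^p\le\sum\rho_xU_x+\Tr F(M_T)\le(\tfrac12+o(1))L\sum U_x^p.
$$
So $U=0$, and the lemma follows from \eqref{sh}.
\end{proof}

Let $W=V1_T$, and for $|z|\ge(1-\eta)v$ let
$$
G(z)=(z-A-W)^{-1},\qquad h_z=zG(z)=\sum_{n\ge0}z^{-n}(A+W)^n.
$$
Comparing the entries with those of $(|z|-w-A)^{-1}$, we see that
\begin{equation}\label{h}
h_z(x,x)=1+o(1),\qquad|h_z(x,y)|\le2g_{xy}\quad(x\ne y).
\end{equation}
For $a\in S$ let $\mu_a$ be the top eigenvalue of $A+W+V_a\delta_a$; here we keep
the whole background but only one well. Then
$\mu_a=V_ah_{\mu_a}(a,a)=v(1+o(1))$, and the normalized eigenfunction satisfies
$0\le u_a(x)\le h_{\mu_a}(x,a)$. We measure the interaction of two wells
$a\ne b$ by
$$
I_{ab}=-\frac v2H_{ab}[\mu_a,\mu_b],\qquad H_{ab}(\mu)=h_\mu(a,b)^2,\qquad
I=\sum_{a\ne b}I_{ab}.
$$
The series for $h_\mu(a,b)$ has non-negative coefficients and begins with
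$n=|a-b|$. Therefore
\begin{equation}\label{H'}
-\mu H_{ab}'(\mu)\ge2|a-b|H_{ab}(\mu),
\end{equation}
and for every $n\ge1$
\begin{equation}\label{Ilow}
I_{ab}\ge\tfrac12\bigl(\beta_0^n(P^n)_{ab}\bigr)^2,\qquad
\beta_0:=\beta/(1+\eta).
\end{equation}
The next two lemmas bound the attraction and the repulsion of the wells by the
same quantities $I_{ab}$.

\begin{lemma}\label{L:attr}
$$
\sum_{a\in S}F(\mu_a)-L\sum_xV_x^p\le
vF'(v)\Bigl(\frac12\sum_{|a-b|\ge2}I_{ab}+o(1)I\Bigr).
$$
\end{lemma}
\begin{proof}
Let $r_a(x)=F'(\mu_a)u_a(x)^2$, $r=\sum_ar_a$, and
$$
\Psi(t)=\max_{s\ge0}(ts-Ls^p)=q^{-1}(pL)^{1-q}t^q.
$$
Let $U$ be equal to $V_a$ at $a$, to $0$ at the other wells, and to the maximizer
$s$ for $t=r_a(x)$ at $x\in T$. By the definition of $L$ and convexity,
$$
L\sum U_x^p\ge F\bigl(((A+U)u_a,u_a)\bigr)\ge
F(\mu_a)+\sum_Tr_a(U-W),
$$
that is, $F(\mu_a)\le LV_a^p+\sum_T(Wr_a-\Psi(r_a))$. Summing over $a$, we bound
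the left-hand side in the lemma by
$$
\sum_T\Bigl(\Psi(r)-\sum_a\Psi(r_a)\Bigr)\le
\frac{q-1}q(pL)^{1-q}\sum_Tr^{q-2}\sum_{a\ne b}r_ar_b.
$$
Here $(pL)^{1-q}\le(pL_0)^{1-q}=vF'(v)^{1-q}$, and $r\le F'(v)/e$ on $T$ by
\eqref{g} and \eqref{h}. Since $(1-1/q)e^{2-q}\le1/2$ for $q\ge2$, we obtain the
bound
$$
(\tfrac12+o(1))\,vF'(v)\sum_{a\ne b}O_{ab},\qquad
O_{ab}=\sum_{x\in T}h_{\mu_a}(a,x)^2h_{\mu_b}(x,b)^2.
$$
If $a\sim b$, then $O_{ab}\le C\sigma v^{-2}=o(I_{ab})$ by \eqref{g} and
\eqref{Ilow}. It remains to show that always $O_{ab}\le(1+o(1))I_{ab}$.

Let $\mu=\mu_a<\mu_b$ and $\mu_*=\mu_b^2/\mu_a$; the case $\mu_a=\mu_b$ is the
limit of the same calculation. Cutting a path at its first visit to $x$ gives the
standard inequality $h_\mu(a,x)h_\mu(x,b)\le h_\mu(x,x)h_\mu(a,b)$. By the
Cauchy--Schwarz inequality, $h_{\mu_b}(x,y)^2\le h_\mu(x,y)h_{\mu_*}(x,y)$.
Finally, the resolvent identity reads
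$(h_\mu-1)h_{\mu_*}=\frac{\mu_*}{\mu_*-\mu}(h_\mu-h_{\mu_*})$. Hence
\begin{align*}
O_{ab}&\le(1+o(1))\,h_\mu(a,b)\sum_{x\ne a}h_\mu(a,x)h_{\mu_*}(x,b)\\
&\le(1+o(1))\frac{\mu_b^2}{\mu_b^2-\mu_a^2}\,
h_\mu(a,b)\bigl(h_\mu(a,b)-h_{\mu_*}(a,b)\bigr)\\
&\le(1+o(1))\frac{\mu_b^2}{\mu_b^2-\mu_a^2}
\bigl(H_{ab}(\mu_a)-H_{ab}(\mu_b)\bigr)=(1+o(1))I_{ab}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{L:rep}
$$
\Tr\Phi(M)-\sum_{a\in S}F(\mu_a)\le
-vF'(v)\sum_{a\ne b}\Bigl(1-\frac1{2|a-b|}-o(1)\Bigr)I_{ab}.
$$
\end{lemma}
\begin{proof}
\emph{Step 1: a determinant formula.}
On $l^2(S)$ consider the matrix $N(z)=V^{-1}-1_SG(z)1_S$ and its diagonal part
$N_0(z)$. By the resolvent identity and \eqref{g}, \eqref{h}, in the disc
$|z-v|\le\eta v$ we have
$$
N_0(z)_{aa}=\frac{z-\mu_a}{z\mu_a}Z_a(z),\qquad
Z_a(z)=\sum_xh_z(a,x)h_{\mu_a}(x,a)=1+o(1).
$$
Thus $N=N_0(1-K)$, where $K_{aa}=0$ and
$$
K_{ab}(z)=\frac{\mu_ah_z(a,b)}{(z-\mu_a)Z_a(z)},\qquad a\ne b.
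$$
On the circle $\mathcal{C}=\{|z-v|=\eta v\}$ we have $|K_{ab}|\le Cg_{ab}$. Let
$E=\max_{\mathcal{C}}\|K\|_3^3$. By Weyl's inequality the eigenvalues $k_j$ of
$K$ satisfy $\sum|k_j|^3\le E$ on $\mathcal{C}$.

Let $n(\mu)$ be the number of eigenvalues of $M$ above $\mu$, let
$n_0(\mu)=\#\{a:\mu_a>\mu\}$, and $\mu_\pm=(1\pm\eta)v$. The left-hand side in the
lemma equals $\int_{\mu_-}^{3v}F'(n-n_0)d\mu$. By the Birman--Schwinger principle,
$n$ and $n_0$ count the negative eigenvalues of $N$ and $N_0$. In particular,
$n(\mu_+)$ is the number of $k_j(\mu_+)>1$. So the integral over $[\mu_+,3v]$ is
at most $Cv^\gamma E$.

In the upper half-disc we have $\Im(N_0(1-sK))\ge c\,v^{-2}\Im z$ for
$0\le s\le1$. It follows that $k_j\notin[1,\infty)$, that
$|1-k_j|\ge c\,v^{-1}\Im z$, and, by continuity in $s$, that
$$
\mathcal{L}(z):=\sum_j\log(1-k_j(z))=\Tr\log N(z)-\Tr\log N_0(z)
$$
with principal branches. This function is analytic, has only finitely many
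logarithmic singularities on the diameter, and
$\Im\mathcal{L}(\mu+i0)=\pi(n(\mu)-n_0(\mu))$. Since $\Tr K=0$, on the upper
semicircle
$$
|\mathcal{L}(z)+\tfrac12\Tr K(z)^2|\le CE\log(v/\Im z).
$$
We move the integral of $F'\mathcal{L}$ from the diameter to the semicircle and
use the symmetry $z\to\bar z$. This gives
\begin{equation}\label{det}
\Tr\Phi(M)-\sum_aF(\mu_a)\le
\frac1{4\pi i}\oint_{\mathcal{C}}F'(z)\Tr K(z)^2dz+Cv^\gamma E.
\end{equation}

\emph{Step 2: the pair term.}
By residues, the first term on the right in \eqref{det} is
$$
\frac12\sum_{a\ne b}(Q_{ab}H_{ab})[\mu_a,\mu_b],\qquad
Q_{ab}(z)=\frac{\mu_a\mu_bF'(z)}{Z_a(z)Z_b(z)}.
$$
Between $\mu_a$ and $\mu_b$ we have $Q_{ab}=(1+o(1))v^2F'(v)$, and
$Q_{ab}'/Q_{ab}=(\kappa+o(1))/v$ by Cauchy's estimate for $Z_a'$. Using
\eqref{H'} and $\kappa\le1$, we get there
$$
(Q_{ab}H_{ab})'\le v^2F'(v)\Bigl(1-\frac1{2|a-b|}-o(1)\Bigr)H_{ab}'.
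$$
Averaging over the segment gives the required right-hand side.

\emph{Step 3: $E\le o(1)I$.}
Let $P_n$ be the matrix $1_SP^n1_S$ with its diagonal removed. On $\mathcal{C}$
we can write $K=\sum_{n\ge1}K_n$, where $|(K_n)_{ab}|\le C\beta_1^n(P_n)_{ab}$.
We have $\|P_n\|\le1$, and $\|P_n\|_2^2\le2\beta_0^{-2n}I$ by \eqref{Ilow}.

The steps of a closed path can be grouped into opposite pairs, so that
$\|P^n\delta_x\|^2\le C_n\nu^{-n}$ and $(P^{3n})_{ab}\le C_n\nu^{-3n/2}$. On the
other hand, a non-zero entry of $P^n$ is at least $\nu^{-n}$. Therefore
$$
\|P_n\|_4^4\le\sum_{a,b}(P_n)_{ab}(P^{3n})_{ab}\le C_n\nu^{-n/2}\|P_n\|_2^2.
$$
The norms $\|\cdot\|$, $\|\cdot\|_2$, $\|\cdot\|_4$ are monotone under
entrywise domination, and $\beta_1^3/\beta_0^2\le1.1\beta\le0.55$. Hence
\begin{align*}
\|K_n\|_3^3&\le\min\bigl(\|K_n\|\|K_n\|_2^2,\ \|K_n\|_2\|K_n\|_4^2\bigr)\\
&\le C(1.1\beta)^n\min(1,C_n\nu^{-n/4})\,I\le C\min(0.55^n,C_nv^{-n/4})\,I.
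\end{align*}
By dominated convergence, $\sum_n\|K_n\|_3\le o(1)I^{1/3}$.
\end{proof}

\begin{theorem}\label{T:one}
There is an absolute constant $c>0$ such that
$$
\LL_{\gamma,p,d}=\LL^{(1)}_{\gamma,p,d}
$$
whenever $d\ge1$, $1\le\gamma<p\le2$ and $p-\gamma\le cd$.
\end{theorem}
\begin{proof}
Adding \eqref{split} and Lemmas \ref{L:shallow}--\ref{L:rep}, we obtain for every
reduced potential
$$
\J_L(V)\le-(\tfrac14-o(1))\,vF'(v)\,I.
$$
This is non-positive for large $v$, and $v\ge2/c$.
\end{proof}

\begin{remark}
The one-eigenvalue inequality was used only through the lower bound
\eqref{Llow} and in Lemma~\ref{L:attr}. No information about its extremals is
needed.
\end{remark}

\section{The case $p>2$}\label{S:cryst}

Now $p>2$ on $\mathscr{P}$, so that $1+c\le q\le2-c$. We begin with the best
chessboard. For $|v_1-v|\le\eta v$ and $0\le v_2\le\nu/2$ let
$$
f(t)=F\biggl(\frac{v_1+v_2}2+\sqrt{\frac{(v_1-v_2)^2}4+t}\,\biggr),
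\qquad f_i=\frac{\partial f}{\partial v_i},\qquad0\le t\le\nu^2.
$$
We have $f_2(t)=tf_3(t)$, where $f_3\asymp v^{\gamma-3}$. Each of the functions
$f,f_1,f_3$ is of the form $v^\alpha\widetilde\varphi(t/v^2)$, with
$\widetilde\varphi$ in a bounded subset of $C_0^\infty(\mathbb{R})$ and
$\alpha=\gamma,\gamma-1,\gamma-3$, respectively. The integral in \eqref{ch} is
$f(A^2)_{00}$. From now on $(v_1,v_2)$ is a point of the above rectangle at which
$$
L:=\frac{f(A^2)_{00}}{v_1^p+v_2^p}
$$
is maximal, and $\rho_i=f_i(A^2)_{00}$. Then $L\le\LL^{\mathrm{ch}}_{\gamma,p,d}$,
and \eqref{Llow} holds with strict inequality.

\begin{lemma}\label{L:best}
We have $v_1=v(1+o(1))$, $0<v_2=o(\nu)$, and
$$
\rho_i=pLv_i^{p-1},\qquad\rho_2\asymp\sigma v^{\gamma-1},\qquad
Lv_2^p\asymp\sigma^qv^\gamma.
$$
\end{lemma}
\begin{proof}
Since $L_0v_1^p\le f(A^2)_{00}\le F(v_1)(1+C\sigma)$, we have
$\psi(v_1)\le C\sigma$ and $L\asymp L_0$. By \eqref{psi}, $v_1/v\to1$.
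Next, $\rho_2\asymp\nu v^{\gamma-3}>0$. So the maximum is not at $v_2=0$, and
$pLv_2^{p-1}\le\rho_2$. This gives
$$
(v_2/\nu)^{p-1}\le C\sigma\beta^{1-p}\le C\beta^{3-\gamma}/\nu\le Cv^{-c}.
$$
Hence the maximum is interior, and the remaining claims follow.
\end{proof}

Let $V$ be $L'$-reduced for some $L'$ satisfying \eqref{Llow}. We count the
defects of $S$ by the number $m$ of bonds inside $S$ and by
$$
\N=\sum_{x\in T}\tau_x(1-\tau_x).
$$
Both vanish for the empty set and for a perfect chessboard. Counting bonds, and
paths of length two from $S$ to $T$ according to their middle point, we obtain
\begin{equation}\label{count}
\begin{gathered}
|S|=\sum_T\tau_x+\frac{2m}\nu,\qquad\|A_TB\|_2^2\le2\nu^2\N,\\
\|1_TA^21_S\|_2^2\le2\nu^2\N+4\nu m.
\end{gathered}
\end{equation}
We compare $M$ with the operator
$$
M^0=V^0+B+B^*,\qquad V^0=v_11_S+v_21_T,
$$
and set $\varrho_x=\Phi'(M^0)_{xx}$. What matters in the next lemma is that the
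errors are proportional to the number of defects and not to $|S|$.

\begin{lemma}\label{L:ref}
We have
\begin{equation}\label{ref1}
\Tr\Phi(M^0)\le|S|L(v_1^p+v_2^p)-(2-o(1))\frac{F'(v)}vm+Cv^\gamma\sigma^2\N,
\end{equation}
\begin{equation}\label{ref2}
\sum_S|\varrho_a-\rho_1|+\sum_T|\varrho_x-\tau_x\rho_2|\le
Cv^{\gamma-1}(\sigma^2\N+m/v^2).
\end{equation}
\end{lemma}
\begin{proof}
The singular value decomposition of $B$ splits $M^0$ into blocks of size at most
two. It gives, for $a\in S$ and $x\in T$,
$$
\Tr\Phi(M^0)=\Tr f(B^*B),\quad\varrho_a=f_1(B^*B)_{aa},\quad
\varrho_x=(Bf_3(B^*B)B^*)_{xx}.
$$
On $l^2(S)$ we have $B^*B=Q-A_S^2$, where $Q=1_SA^21_S$ and $\Tr A_S^2=2m$.
Duhamel's formula, used twice and once respectively, yields
\begin{gather*}
\|e^{itQ}-1_Se^{itA^2}1_S\|_1\le\tfrac12t^2\|1_TA^21_S\|_2^2,\\
\|e^{itQ}-e^{itB^*B}\|_1\le2m|t|;
\end{gather*}
the first is an estimate of Szeg\H{o} type, cf.~\cite{LS}. By \eqref{count}, for
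$\varphi(t)=v^\alpha\widetilde\varphi(t/v^2)$ we get
\begin{equation}\label{Sz}
\begin{gathered}
\|\varphi(Q)-1_S\varphi(A^2)1_S\|_1\le Cv^\alpha(\sigma^2\N+\sigma m/v^2),\\
\|\varphi(Q)-\varphi(B^*B)\|_1\le Cv^\alpha m/v^2.
\end{gathered}
\end{equation}
Further, $f'(t)\ge f'(0)-Cv^{\gamma-4}t$, where $f'(0)=(1+o(1))F'(v)/v$, and
$\Tr A_SQA_S=\|AA_S\|_2^2\le6\nu m$. Hence
$$
\Tr f(Q)-\Tr f(B^*B)=\int_0^1\Tr A_Sf'(Q-sA_S^2)A_S\,ds\ge
(2-o(1))\frac{F'(v)}vm.
$$
Together with the first line of \eqref{Sz} this proves \eqref{ref1}.

The sum over $S$ in \eqref{ref2} is estimated by \eqref{Sz} with $\varphi=f_1$.
Since $\|B\|\le v$, \eqref{Sz} with $\varphi=f_3$ allows us to replace $\varrho_x$
in the sum over $T$ by
$$
(A1_Sf_3(A^2)1_SA)_{xx}=\tau_x\rho_2-
\sum_{\substack{a\in S,\ y\in T\\a\sim x,\ y\sim x}}f_3(A^2)_{ay}.
$$
Here we used that $(f_3(A^2)A)_{ax}=\rho_2/\nu$ for $a\sim x$, by symmetry.
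The sequence $(f_3(A^2)-f_3(0))\delta_0$ has norm at most $C\nu v^{\gamma-5}$ and
is invariant under permutations and reflections of the coordinates. Therefore
$|f_3(A^2)_{ay}|\le C\nu^{1/2}v^{\gamma-5}$ if $a$ and $y$ are opposite neighbours
of $x$, and $|f_3(A^2)_{ay}|\le Cv^{\gamma-5}$ otherwise. There are at most
$2\nu\tau_x(1-\tau_x)$ pairs of the first kind and $\nu^2\tau_x(1-\tau_x)$ of the
second. So the last sum is $O(v^{\gamma-1}\sigma^2\tau_x(1-\tau_x))$, which proves
\eqref{ref2}.
\end{proof}

\begin{proposition}\label{P:def}
There is $\varepsilon_0=\varepsilon_0(\gamma,p,d)>0$ such that, with $W=V-V^0$,
\begin{equation}\label{def}
\J_L(V)\le-\varepsilon_0\Bigl(m+\N+\sum_SW_a^2+
\sum_T\bigl(\tau_xW_x^2+(1-\tau_x)V_x^p\bigr)\Bigr).
\end{equation}
\end{proposition}
\begin{proof}
We pass from $M$ to $M^0$ in three steps.

First we remove $A_S$. Let $M_s=M-(1-s)A_S$. By \eqref{loc},
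$\Phi'(M_s)_{ab}=sF''(v)+o(v^{\gamma-2})$ for adjacent wells $a,b$. Integrating
$\frac d{ds}\Tr\Phi(M_s)=\Tr A_S\Phi'(M_s)$, we find that
\begin{equation}\label{st1}
\Tr\Phi(M)=\Tr\Phi(M-A_S)+(\kappa+o(1))\frac{F'(v)}vm.
\end{equation}

Next we remove $A_T$. Let now $M_s=M^0+W+sA_T$. Conjugation by
$(-1)^{|x|}(1_S-1_T)$ maps $M_s$ to $M_{-s}$, so the derivative of $\Tr\Phi(M_s)$
vanishes at $s=0$. In terms of the spectral measure $E_s$ of $M_s$, the second
derivative is
$$
\iint\Phi'[\mu,\mu']\Tr\bigl(A_TE_s(d\mu)A_TE_s(d\mu')\bigr).
$$
The integrand is $O(v^{\gamma-2})$ and vanishes unless $\mu$ or $\mu'$ is one of
the top $|S|$ eigenvalues. Hence the integral is at most
$Cv^{\gamma-2}\|A_T\Pi_s\|_2^2$, where $\Pi_s$ is their spectral projection. By
\eqref{series}, $\|A_T\Pi_s\|_2\le Cv^{-1}\|A_TB\|_2$. In view of \eqref{count},
\begin{equation}\label{st2}
\Tr\Phi(M-A_S)\le\Tr\Phi(M^0+W)+Cv^\gamma\sigma^2\N.
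\end{equation}

Finally we remove $W$. Only the finitely many points of $S$ and their neighbours
now matter. Taylor's formula and \eqref{hess} with $J=B+B^*$ give
\begin{multline}\label{st3}
\Tr\Phi(M^0+W)\le\Tr\Phi(M^0)+\sum_x\varrho_xW_x\\
+\sum_S\bigl(F(V_a)-F(v_1)-F'(v_1)W_a\bigr)
+C\sigma v^{\gamma-2}\Bigl(\sum_SW_a^2+\sum_T\tau_xW_x^2\Bigr).
\end{multline}

We add \eqref{split} and \eqref{st1}--\eqref{st3}, and use Lemma~\ref{L:ref}
together with $|W|=o(v)$, the formula for $|S|$ in \eqref{count}, and
$Lv_2^p/\nu=o(v^{\gamma-2})$. The result is
\begin{multline}\label{sum}
\J_L(V)\le-\sum_SX_a-\sum_TY_x-(2-\kappa-o(1))\frac{F'(v)}vm\\
+Cv^\gamma\sigma^2\N+\Tr F(M_T),
\end{multline}
where, with $\Theta(s)=Ls^p-F(s)$,
\begin{align*}
X_a&=\Theta(V_a)-\Theta(v_1)-\Theta'(v_1)W_a-C\sigma v^{\gamma-2}W_a^2,\\
Y_x&=LV_x^p-\tau_x\bigl(Lv_2^p+\rho_2W_x+C\sigma v^{\gamma-2}W_x^2\bigr).
\end{align*}
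For $s=v(1+o(1))$ we have $Ls^p\ge F(s)$, and $\gamma s/(s-\nu)=p+o(\beta)$ by
\eqref{psi}. Hence
$$
\Theta''(s)\ge\frac{F(s)}{s^2}\Bigl(p(p-1)-\frac{\gamma-1}\gamma p^2-o(\beta)\Bigr)
\ge c\beta v^{\gamma-2}.
$$
Since $\sigma=o(\beta)$, it follows that $X_a\ge c\beta v^{\gamma-2}W_a^2$.

Next, let $y=V_x/v_2$. As $y^p-1-p(y-1)\ge(y-1)^2$ and
$\sigma v^{\gamma-2}v_2^2=o(Lv_2^p)$, we have
\begin{align*}
Y_x&\ge Lv_2^p\bigl(\tfrac12\tau_x(y-1)^2+(1-\tau_x)y^p\bigr)\\
&\ge cLv_2^p\bigl(\tau_x(y-1)^2+(1-\tau_x)y^p+\tau_x(1-\tau_x)\bigr).
\end{align*}
The third term absorbs $Cv^\gamma\sigma^2\N$, because $Lv_2^p\asymp
v^\gamma\sigma^q$ and $q\le2-c$. The second term absorbs $\Tr F(M_T)$. Indeed,
$\|\nabla u\|^2\ge\nu\sum_T\tau_xu(x)^2$ if $u$ vanishes on $S$, and $w\le\nu/4$.
So with $U=V1_{T\cap\{\tau\le1/2\}}$, Lemma~\ref{L:small} gives
$$
\Tr F(M_T)\le\Tr(-\tfrac12\Delta-U)_-^\gamma\le o(1)L\sum_T(1-\tau_x)V_x^p.
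$$
Since $\kappa\le2-c$, \eqref{def} now follows from \eqref{sum}.
\end{proof}

Given $R,\delta>0$, we call a point $x$ \emph{crystalline} for a potential $V$ if,
in the ball of radius $R$ about $x$, $V$ differs by at most $\delta$ from one of
the two chessboard potentials with values $v_1,v_2$.

\begin{theorem}\label{T:cryst}
Let $\mathscr{P}$ be a compact subset of
$$
\{(\gamma,p):\ 1\le\gamma\le p,\ \ p>2,\ \ (\gamma-1)p<2\gamma\}.
$$
There is $c>0$ such that for all $d\ge1$ and $(\gamma,p)\in\mathscr{P}$ with
$0<p-\gamma\le cd$
$$
\LL_{\gamma,p,d}=\LL^{\mathrm{ch}}_{\gamma,p,d}>
\max\bigl(\LL^{(1)}_{\gamma,p,d},\,\LL^{\mathrm{cl}}_{\gamma,p,d}\bigr).
$$
The supremum in \eqref{ch} is attained at the above point, $v_1>v_2>0$.
Furthermore, along any sequence of finitely supported potentials for which
$\sum|\lambda_j|^\gamma/\sum V_x^p\to\LL_{\gamma,p,d}$, and for any $R,\delta>0$,
the part of\/ $\sum V_x^p$ coming from non-crystalline points is $o(\sum V_x^p)$.
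\end{theorem}
\begin{proof}
By Proposition~\ref{P:def}, $\J_L\le0$ for reduced, and hence for all,
potentials. Thus
$\LL_{\gamma,p,d}\le L\le\LL^{\mathrm{ch}}_{\gamma,p,d}\le\LL_{\gamma,p,d}$.

We now fix $\gamma,p,d,R,\delta$. Let $\widetilde V$ satisfy
$\J_L(\widetilde V)\ge-\varepsilon^2\Sigma$, where
$\Sigma=\sum\widetilde V_x^p$ and $\varepsilon$ is so small that
$L'=L-\varepsilon$ satisfies \eqref{Llow}. Let $V$ be a restriction of
$\widetilde V$ with the largest $\J_{L'}$. Then
$$
\varepsilon\sum V_x^p\ge\J_{L'}(V)\ge\J_{L'}(\widetilde V)\ge
(\varepsilon-\varepsilon^2)\Sigma.
$$
Therefore $\sum(\widetilde V_x-V_x)^p\le\varepsilon\Sigma$ and
$\J_L(V)\ge-\varepsilon\Sigma$, so that the bracket in \eqref{def} is
$O(\varepsilon\Sigma)$. Consequently, there are only $O(\varepsilon\Sigma)$
points of the following exceptional kinds: wells adjacent to wells; points of $T$
with $0<\tau_x<1$; wells and their neighbours at which
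$|\widetilde V-V^0|>\delta$. A well, or a neighbour of a well, is crystalline if
there is no exceptional point within distance $R$ of it. The other wells and
neighbours of wells contribute $O(\varepsilon\Sigma)$ to $\sum V_x^p$, since
$V\le2v$. By \eqref{def}, so do the points of $T$ with $\tau_x=0$. This proves
the last statement.

In particular, maximizing sequences are unbounded in $l^p$ and cannot consist of
multiples of characteristic functions. The second fact shows that
$L>\LL^{\mathrm{cl}}_{\gamma,p,d}$. The first shows that
$L>\LL^{(1)}_{\gamma,p,d}$: since $|\lambda_1|\le\|V\|_{l^p}$ and $\gamma<p$,
maximizing sequences for the one-eigenvalue problem are bounded in $l^p$.
\end{proof}

\begin{remark}
The condition $\kappa<2$, that is, $p<2\gamma/(\gamma-1)$, reflects a real change
of regime. By Taylor's formula, chessboards with $v_1=v(1+o(1))$, $v_2=o(\nu)$
give a ratio of at most $L_0(1+p\sigma+o(\sigma))$, while the constant potential
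$v$ gives at least $L_0(1+\frac12\kappa p\sigma+o(\sigma))$. For $\kappa>2$ the
latter is better.
\end{remark}

\section{Applications}\label{S:appl}

\subsection*{Inequalities for orthonormal families}
Let $\mathrm{C}_{q,d}$ be the best constant in the discrete Gagliardo--Nirenberg
inequality
$$
\sum_x|u(x)|^{2q}\le\mathrm{C}_{q,d}\|u\|^{2q-2}\|\nabla u\|^2 .
$$

\begin{corollary}\label{C:orth}
Let $u_1,\dots,u_N$ be orthonormal in $l^2(\Z^d)$ and let
$\rho(x)=\sum_{j=1}^N|u_j(x)|^2$. If $q\ge2$ and $qd$ exceeds an absolute
constant, then
\begin{equation}\label{orth}
\sum_x\rho(x)^q\le\mathrm{C}_{q,d}\sum_{j=1}^N\|\nabla u_j\|^2.
\end{equation}
If $1<q<2$ and $d\ge d_0(q)$, then \eqref{orth} fails, and the best constant
valid for all $N$ is $q\bigl(p\,\LL^{\mathrm{ch}}_{1,p,d}\bigr)^{q-1}$, where
$p=q/(q-1)$.
\end{corollary}
\begin{proof}
By the variational principle, \eqref{LT} with $\gamma=1$ and constant $L$ means
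that
$$
\sum_j\|\nabla u_j\|^2\ge\sup_{V\ge0}\sum_x(V_x\rho(x)-LV_x^p)=
\frac1{q(pL)^{q-1}}\sum_x\rho(x)^q
$$
for all orthonormal families. The case $N=1$ corresponds in the same way to
$\LL^{(1)}_{1,p,d}$. It remains to apply Theorems~\ref{T:one}
and~\ref{T:cryst}, noting that $v=2dq$.
\end{proof}

\subsection*{Examples}
\paragraph{$\gamma=1$, $p=2$, $d$ large.}
The sharp form of the case $\theta=0$ of \eqref{ILZ} is
$$
\sum_j|\lambda_j|\le\frac{\mathrm{C}_{2,d}}4\sum_xV_x^2,
$$
where $\mathrm{C}_{2,d}$ is the constant in the discrete Ladyzhenskaya
inequality.

\paragraph{$\gamma=1$, $p=3$, $d$ large.}
The best constant in $\sum|\lambda_j|\le L\sum V_x^3$ is
$$
\max_{v_1>v_2>0}\frac1{v_1^3+v_2^3}\biggl(\frac{v_1+v_2}2-2d+
\int_{\mathbb{T}^d}\sqrt{\frac{(v_1-v_2)^2}4+\omega(k)^2}\,
\frac{dk}{(2\pi)^d}\biggr).
$$

\paragraph{$d=1,2,3$.}
Let $1<p<3$ and let $\gamma<p$ be sufficiently close to $p$. If $p\le2$, then one
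eigenvalue gives the best constant. If $2<p<3$, then the optimal potential is a
crystal, whose wells form $2\Z$ for $d=1$, a rotated square lattice for $d=2$, and
the face-centred cubic lattice for $d=3$.

\end{document}
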